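\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\diff}{\,d}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[2D Euler uniqueness by duality]{A short proof of uniqueness for the 2D Euler equation on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawal and Nahmod proved that weak solutions of the 2D Euler equation with bounded vorticity are unique on a class of domains with $H^{3/2}$ boundary, on which the velocity need not be log-Lipschitz. We give a short proof of their theorem under the same hypotheses. The difference of two solutions is tested against a function transported by a regularized velocity. This reduces uniqueness to a gradient bound for the flow of a $C^1$ vector field, which is checked along one trajectory at a time. The argument needs neither a Lagrangian description of weak solutions nor a global change of variable beyond the Riemann map. It also gives an $L^2$ stability estimate for the velocity.
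\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal incompressible fluid filling a bounded Jordan domain $\Omega\subset\R^2$ has a velocity $u$ and a pressure $P$ which obey
\begin{equation}\label{eq:Euler}
u_t+(u\cdot\nabla)u=-\nabla P,\quad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega .
\end{equation}
In terms of the vorticity $\omega=\nabla\times u$ the system reads
\[
\omega_t+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega ,
\]
with $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$ and Dirichlet boundary conditions for $\Delta$.

On smooth domains, Yudovich \cite{Yu63} showed that every bounded initial vorticity gives rise to exactly one global weak solution. His proof rests on the bound $\|\nabla u\|_{L^p}\le Cp\|\omega\|_{L^\infty}$ for large $p$. The Lagrangian proof of Marchioro and Pulvirenti \cite{MaPu94} rests on the log-Lipschitz continuity of $u$. Both properties can fail when the boundary is only $C^{1,\alpha}$ with $\alpha<1$.

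A rough boundary is no obstacle to existence, which G\'erard-Varet and Lacave \cite{GeLa13} obtained on every bounded simply connected domain. Uniqueness is harder. It was proved for certain domains with corners of angle at most $\pi/2$ in \cite{BaDiTe13,LaMiWa14,DiTe15}. On much more general domains it is known if the vorticity is initially constant near the boundary, in some cases under a sign condition \cite{La15,LaZl19,HaZl21,HaZl22}. An obtuse corner is treated in \cite{AgNa22}, under conditions on the sign and the support of the vorticity.

Agrawal and Nahmod \cite{AgNa25} were the first to allow all bounded initial vorticities on domains where the velocity is not log-Lipschitz. They work under the following hypothesis, in which $\D$ is the unit disc and $\Hil$ is the Hilbert transform on the circle.

\begin{assumption}\label{ass:main}
The domain $\Omega$ is the interior of a Jordan curve, and there are a Riemann map $\Psi:\D\to\Omega$ and positive constants $c_0,c_1,c_2,c_3$ such that, for every $0\le r<1$, the function $f_r(\theta)=\Psi_z(re^{i\theta})$ satisfies
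\begin{enumerate}
\item $c_0\le|f_r|\le c_1$,
\item $\|f_r\|_{\dot H^{1/2}(\Sone)}\le c_2$,
\item $\|\Hil(|f_r|^2)\|_{L^\infty(\Sone)}\le c_3$.
\end{enumerate}
\end{assumption}

The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 1.2]{AgNa25}. The notion of solution is theirs and is recalled in \S\ref{sec:weak}.

\begin{thm}[Agrawal--Nahmod]\label{thm:main}
If $\Omega$ satisfies Assumption~\ref{ass:main} and $\omega_0\in L^\infty(\Omega)$, then \eqref{eq:Euler} has exactly one Yudovich weak solution on $[0,\infty)$ with initial vorticity $\omega_0$.
\end{thm}

By \cite[Proposition 1.3]{AgNa25}, which we neither use nor reprove, the theorem covers $C^{1,\alpha}$ Jordan domains with $\alpha>1/2$ and convex $C^{1,\alpha}$ domains with $\alpha>0$. As in \cite{AgNa25}, existence is quoted from \cite{GeLa13}. The uniqueness proof is self-contained, and it yields the stability estimate \eqref{eq:stability} with no extra work.

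\medskip
\underline{Strategy of the Proof:} Put $\rho=|\Psi_z|^2$. On the disc, the vorticity is carried by the field $v/\rho$, where $v$ is log-Lipschitz and tangent to the circle, and $\rho$ is rough near the circle. The proof in \cite{AgNa25} has three parts. It shows that each weak solution is transported by a measure preserving flow. It constructs a bi-Lipschitz map $F:\D\to\D$ in whose coordinates $v/\rho$ becomes log-Lipschitz. It then proves an Osgood inequality for the $L^1$ distance between two flows, measured through $F$.

We do not compare flows. We replace the field $v$ of one solution by a smooth tangent field $b$ with
\[
|v-b|\lesssim\ep,\qquad |b|+|\nabla b|\lesssim\log(1/\ep),
\]
and transport a test function by $b/\rho$. The gradient of $b/\rho$ is in general still unbounded. Nevertheless its flow satisfies
\begin{equation}\label{eq:introflow}
|\nabla Y_{t,s}|\le C\ep^{-C|t-s|}.
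\end{equation}
Duality and the linear Gr\"onwall inequality then give $\|u_1(t)-u_2(t)\|_{L^2}\lesssim\ep^{1-Ct}$ for two solutions with the same data, and we let $\ep\to0$.

The gain comes from the constant in front of \eqref{eq:introflow}. A differential inequality between two flows calls for a distance adapted to $\rho$ on the whole disc, whereas duality tolerates the loss of a constant factor. It is therefore enough to bound $\nabla Y_{t,s}$ by some constant along one short trajectory. Moreover, the only flow that appears is a classical one. Thus the Lagrangian theory of weak solutions \cite[Lemma 3.4]{AgNa25} is not needed, nor is the representation theorem of \cite{HaZl21} on which it relies. The same goes for the construction of $F$, the two-point estimates for $F$ and for the Biot--Savart kernel, and the Osgood argument.

Two ideas of \cite{AgNa25} remain essential in the proof of \eqref{eq:introflow}: an angular primitive of $\rho$ cancels the factor $1/\rho$ in the angular motion, and the vanishing of the radial velocity at the boundary compensates for the growth of second derivatives of this primitive. Our Lemma~\ref{lem:Lambda} corresponds to \cite[Lemmas 4.1 and 4.5]{AgNa25}. We prove it with a power series identity in place of their singular integral formula; the sum of squares in that identity is the local Dirichlet integral studied in \cite{RiSu91}. The other tools are classical. Duality for transport equations is used, for instance, in \cite{DiLi89}. Splitting a log-Lipschitz field into a Lipschitz part and a small remainder is familiar from estimates with loss of regularity \cite{BaCh94}, and the limit $\ep\to0$ plays the role of Yudovich's limit $p\to\infty$. Our regularization is the vortex blob kernel \cite{Kr86} with its image term. The transfer to the disc was already used for uniqueness in \cite{LaMiWa14}.

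\medskip
Notation is fixed in \S\ref{sec:notation}, and in \S\ref{sec:weak} the weak formulation is moved to the disc. The bound \eqref{eq:introflow} is the subject of \S\ref{sec:flow}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:proof}. The elementary bounds for the regularized kernel are in the appendix \S\ref{sec:appendix}.

\section{Notation and Preliminaries}\label{sec:notation}

Points of $\R^2$ are also regarded as complex numbers, and $\|\cdot\|_p$ is the norm of $L^p(\D)$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $c_0,\dots,c_3$. Any further dependence is shown by a subscript. On the circle, $\Hil e^{in\theta}=-i\operatorname{sgn}(n)e^{in\theta}$ and $\|\sum g_ne^{in\theta}\|_{\dot H^{1/2}}^2=2\pi\sum|n||g_n|^2$. We set
\[
f(z)=\Psi_z(z)=\sum_{n\ge0}a_nz^n,\qquad \rho=|f|^2,
\]
write $\rho(r,\theta)$ for $\rho(re^{i\theta})$, and let $\Hil$ act in the variable $\theta$. Assumption~\ref{ass:main} gives
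\begin{equation}\label{eq:hyp}
c_0^2\le\rho\le c_1^2,\qquad 2\pi\sum_{n\ge1}n|a_n|^2\le c_2^2,\qquad |\Hil\rho|\le c_3 ,
\end{equation}
and Cauchy's estimate for the bounded function $f$ gives
\begin{equation}\label{eq:Cauchy}
|\nabla\rho(z)|\lesssim\frac1{1-|z|}.
\end{equation}

For $\ep\ge0$ and $\mu\in L^\infty(\D)$ define
\begin{equation}\label{eq:kernel}
\begin{aligned}
G_\ep(y,z)&=\frac1{4\pi}\log\frac{|y-z|^2+\ep^2}{|1-y\bar z|^2+\ep^2},\\
K_\ep\mu(y)&=\int_\D\nabla_y^\perp G_\ep(y,z)\mu(z)\diff z .
\end{aligned}
\end{equation}
Since $G_0$ is the Green's function of the disc, $K:=K_0$ is its Biot--Savart operator. That is, $K\mu=\nabla^\perp\psi$, where $\psi\in H_0^1(\D)$ solves $\Delta\psi=\mu$. From $\int\mu\zeta=-\int\nabla\psi\cdot\nabla\zeta$ and the density of $C_c^1(\D)$ in $H^1_0(\D)$ we get
\begin{equation}\label{eq:dual}
\|K\mu\|_2=\sup\Big\{\int_\D\mu\zeta\diff y\ :\ \zeta\in C_c^1(\D),\ \|\nabla\zeta\|_2\le1\Big\}.
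\end{equation}

\section{Weak Solutions}\label{sec:weak}

\begin{definition}
A \emph{Yudovich weak solution} on $[0,\infty)$ with initial vorticity $\omega_0\in L^\infty(\Omega)$ is a pair
\[
u\in L^\infty([0,\infty);L^2(\Omega)),\qquad \omega=\nabla\times u\in L^\infty(\Omega\times[0,\infty))
\]
such that, for all $\varphi\in C_c^\infty(\Omega\times[0,\infty))$,
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\omega(\partial_t\varphi+u\cdot\nabla\varphi)\diff x\diff t=-\int_\Omega\omega_0\,\varphi(\cdot,0)\diff x,
\end{equation}
and such that, for almost every $t$,
\begin{equation}\label{eq:tangent}
\int_\Omega u(\cdot,t)\cdot\nabla p\diff x=0\qquad\text{for all }p\in H^1(\Omega).
\end{equation}
\end{definition}

The existence statement that we need is the case of bounded vorticity and no obstacles in \cite[Theorem 1]{GeLa13}, with initial velocity $\nabla^\perp\Delta^{-1}\omega_0$. That paper uses the velocity formulation, from which \eqref{eq:weak} follows by testing with $\nabla^\perp\varphi$.

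\begin{thm}[G\'erard-Varet--Lacave]\label{thm:existence}
On a bounded simply connected domain $\Omega$, every $\omega_0\in L^\infty(\Omega)$ is the initial vorticity of at least one Yudovich weak solution on $[0,\infty)$.
\end{thm}

For uniqueness we only have to rewrite the definition on the disc.

\begin{lemma}\label{lem:disc}
Let $\Omega$ satisfy Assumption~\ref{ass:main}, let $(u,\omega)$ be a Yudovich weak solution, and set
\[
\mu=\rho\,(\omega\circ\Psi),\qquad \mu_0=\rho\,(\omega_0\circ\Psi),\qquad v=(D\Psi)^T(u\circ\Psi).
\]
After a modification on a null set of times, $t\mapsto\mu(t)$ is bounded and weak-$*$ continuous in $L^\infty(\D)$, $\mu(0)=\mu_0$, and $v(t)=K\mu(t)$. Moreover, for $0\le t_0\le t$ and $\varphi\in C_c^1(\D\times[0,\infty))$,
\begin{equation}\label{eq:weakdisc}
\Big[\int_\D\mu\varphi\diff y\Big]_{s=t_0}^{s=t}=\int_{t_0}^t\!\int_\D\mu\Big(\partial_s\varphi+\frac v\rho\cdot\nabla\varphi\Big)\diff y\diff s .
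\end{equation}
\end{lemma}

\begin{proof}
We have $\det D\Psi=\rho$ and $D\Psi(D\Psi)^T=\rho I$. Hence
\[
\nabla\times v=\mu,\qquad \|v\|_2=\|u\|_{L^2(\Omega)},\qquad v\cdot\nabla(p\circ\Psi)=\rho\,(u\cdot\nabla p)\circ\Psi .
\]
If $q\in H^1(\D)$, then $q\circ\Psi^{-1}\in H^1(\Omega)$ because $\rho$ is bounded. So by \eqref{eq:tangent}, for almost every $t$ the field $v$ is orthogonal to all gradients of $H^1(\D)$ functions. The same is true of $K\mu\in\nabla^\perp H_0^1(\D)$. The difference $v-K\mu$ is a curl free $L^2$ field on the disc, so it is itself such a gradient, and therefore it vanishes.

Now change variables in \eqref{eq:weak}. By density $C^1_c$ test functions are allowed. Using the test functions $\chi(t)\varphi(y,t)$ with arbitrary smooth $\chi$, we find that for almost every $t$
\[
\int_\D\mu(t)\varphi(t)\diff y=\int_\D\mu_0\varphi(0)\diff y+\int_0^t\!\int_\D\mu\Big(\partial_s\varphi+\frac v\rho\cdot\nabla\varphi\Big)\diff y\diff s .
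\]
On bounded time intervals this applies to time independent $\varphi\in C_c^1(\D)$, and we take a countable family of these which is dense in $L^1(\D)$. As $\mu$ is bounded, it follows that $\mu$ has a weak-$*$ continuous representative with $\mu(0)=\mu_0$. We use this representative and put $v=K\mu$ at all times. Both sides of the last identity are then continuous in $t$, so it holds for every $t$. This gives \eqref{eq:weakdisc}.
\end{proof}

\section{Flow estimate}\label{sec:flow}

In this section $\partial=(\partial_r,\partial_\theta)$, and on the rectangle $Q=(\frac12,1)\times(-2\pi,2\pi)$ we consider
\[
\Lambda(r,\theta)=\int_0^\theta\rho(r,\sigma)\diff\sigma .
\]
Conditions (2) and (3) of Assumption~\ref{ass:main} enter only through the next lemma.

\begin{lemma}\label{lem:Lambda}
On $Q$ we have $|\partial\Lambda|\lesssim1$ and $|\partial^2\Lambda|\lesssim(1-r)^{-1}$.
\end{lemma}

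\begin{proof}
Since $\Lambda_\theta=\rho$, by \eqref{eq:hyp} and \eqref{eq:Cauchy} only $\Lambda_r$ and $\Lambda_{rr}$ have to be estimated. Write $\rho=\sum_{m,n}a_m\bar a_nz^m\bar z^n$ with $z=re^{i\theta}$. The operators $r\partial_r$ and $\partial_\theta\Hil$ multiply $z^m\bar z^n$ by $m+n$ and $|m-n|$ respectively. Therefore
\[
r\rho_r-\partial_\theta\Hil\rho=2\sum_{m,n}\min(m,n)\,a_m\bar a_nz^m\bar z^n=2\sum_{j\ge1}\Big|\sum_{n\ge j}a_nz^n\Big|^2 ,
\]
all series being absolutely convergent. This function is nonnegative, and its integral over a period is $4\pi\sum n|a_n|^2r^{2n}\le2c_2^2$. Integrating from $0$ to $\theta$ gives
\[
|r\Lambda_r|\le2c_3+2c_2^2 .
\]

Next, integrate the identity $\rho_{rr}+r^{-1}\rho_r+r^{-2}\rho_{\theta\theta}=\Delta|f|^2=4|f'|^2$ to get
\[
\Lambda_{rr}=4\int_0^\theta|f'(re^{i\sigma})|^2\diff\sigma-\frac{\Lambda_r}r-\frac{\rho_\theta(r,\theta)-\rho_\theta(r,0)}{r^2}.
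\]
The last two terms are $O((1-r)^{-1})$ by the bound on $\Lambda_r$ and \eqref{eq:Cauchy}. For the first, we use $nr^{2n-2}\le1+r+\dots+r^{n-1}\le(1-r)^{-1}$, which gives
\[
\int_0^{2\pi}|f'(re^{i\sigma})|^2\diff\sigma=2\pi\sum_{n\ge1}n^2|a_n|^2r^{2n-2}\le\frac{c_2^2}{1-r}.\qedhere
\]
\end{proof}

We now show that, up to constants, dividing a tangent vector field by $\rho$ does not affect the usual gradient bound for its flow.

\begin{lemma}\label{lem:flow}
Let $b:\Dbar\times[0,\infty)\to\R^2$ and its spatial gradient be continuous. Suppose that $|b|+|\nabla b|\le\ell$ for some $\ell>0$, and that $b(y,t)\cdot y=0$ when $|y|=1$. Then
\[
\frac{d}{dt}Y_{t,s}(y)=\frac{b(Y_{t,s}(y),t)}{\rho(Y_{t,s}(y))},\qquad Y_{s,s}(y)=y,
\]
defines diffeomorphisms $Y_{t,s}$ of $\D$ for all $s,t\ge0$, of class $C^1$ in $(y,t,s)$, and
\[
\|\nabla Y_{t,s}\|_\infty\le Ce^{C\ell|t-s|},
\]
where $C$ depends only on $c_0,\dots,c_3$.
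\end{lemma}

\begin{proof}
By rescaling time we may take $\ell=1$. The radial component of $b$ vanishes on the circle, so at $y$ it has size at most $1-|y|$. Thus $|\frac d{dt}(1-|Y|^2)|\lesssim1-|Y|^2$, and no trajectory reaches the circle in finite time, forwards or backwards. Since $\rho$ is smooth and positive in $\D$, the existence and regularity of the flow are classical.

It suffices to prove that
\begin{equation}\label{eq:short}
|\nabla Y_{t,s}(y)|\lesssim1\qquad\text{whenever }|t-s|\le\tau:=c_0^2/8,
\end{equation}
because a general $Y_{t,s}$ is a composition of at most $1+|t-s|/\tau$ such maps. In time $\tau$ a particle travels a distance of at most $1/8$. If $|y|\le3/4$, the trajectory stays in $\{|z|\le7/8\}$. There $|\nabla(b/\rho)|\lesssim1$ by \eqref{eq:Cauchy}, and \eqref{eq:short} follows from Gr\"onwall's inequality.

Let $|y|>3/4$. The trajectory stays in $\{|z|>5/8\}$ and its polar angle changes by at most $1/5$. So this trajectory and all nearby ones have polar coordinates $\gamma(t)=(r(t),\theta(t))$ in $Q$. These solve
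\[
\dot r=\frac\alpha\rho,\qquad\dot\theta=\frac\beta\rho,\qquad\text{where}\quad\alpha=b\cdot e_r,\quad\beta=\frac{b\cdot e_\theta}r ,
\]
and $e_r,e_\theta$ are the polar unit vectors. On $Q$ we have $|\alpha|\le1-r$ and $|\partial\alpha|+|\partial\beta|\lesssim1$. The function $Z(r,\theta)=(r,\Lambda(r,\theta))$ satisfies
\begin{equation}\label{eq:Z}
\frac d{dt}Z(\gamma(t))=W(\gamma(t),t),\qquad W=(0,\beta)+\alpha\,\frac{(1,\Lambda_r)}\rho .
\end{equation}
By Lemma~\ref{lem:Lambda}, the vector $(1,\Lambda_r)/\rho$ is bounded and its derivatives are $O((1-r)^{-1})$. As $|\alpha|\le1-r$, the product rule gives $|\partial W|\lesssim1$. Also, the matrix
\[
\partial Z=\begin{pmatrix}1&0\\ \Lambda_r&\rho\end{pmatrix}
\]
and its inverse are bounded on $Q$.

Let $J(t)$ be the Jacobian matrix of $\gamma(t)$ with respect to $\gamma(s)$. Integrating \eqref{eq:Z} in time and differentiating with respect to $\gamma(s)$, we obtain
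\[
\partial Z(\gamma(t))J(t)=\partial Z(\gamma(s))+\int_s^t\partial W(\gamma(\sigma),\sigma)J(\sigma)\diff\sigma .
\]
Hence $|J(t)|\lesssim1+\big|\int_s^t|J(\sigma)|\diff\sigma\big|$, and $|J(t)|\lesssim1$ by Gr\"onwall's inequality. Since $\frac12<r<1$, the norms of $J(t)$ and $\nabla Y_{t,s}(y)$ are comparable. This proves \eqref{eq:short}.
\end{proof}

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Theorem~\ref{thm:existence}. Take two Yudovich weak solutions with velocities $u_1,u_2$, let $(\mu_1,v_1)$ and $(\mu_2,v_2)$ be given by Lemma~\ref{lem:disc}, and choose $M\ge1$ with $\|\mu_j(t)\|_\infty\le M$ for all $t$ and $j=1,2$. Put
\[
\mu=\mu_1-\mu_2,\qquad E(t)=\|K\mu(t)\|_2=\|u_1(t)-u_2(t)\|_{L^2(\Omega)} .
\]
The function $E$ is bounded. By \eqref{eq:dual} it is lower semicontinuous, hence measurable.

\smallskip
\noindent\textbf{Regularizing the velocity:} Let $0<\ep\le\frac12$ and $b=K_\ep\mu_1$. The kernel $G_\ep$ is smooth and $\mu_1$ is bounded and weak-$*$ continuous, so $b$ and $\nabla b$ are continuous on $\Dbar\times[0,\infty)$. By Lemma~\ref{lem:kernel}, we may apply Lemma~\ref{lem:flow} with $\ell$ a constant multiple of $M\log(1/\ep)$. Thus the flow of $b/\rho$ satisfies
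\begin{equation}\label{eq:flowbound}
\|\nabla Y_{t,s}\|_\infty\lesssim\ep^{-A|t-s|},
\end{equation}
where $A\ge1$ depends only on $M$ and $c_0,\dots,c_3$. Since $\nabla\cdot b=0$, this flow preserves the measure $\rho\diff y$ by Liouville's theorem. We also have
\begin{equation}\label{eq:split}
\mu_1v_1-\mu_2v_2=\mu b+R,\qquad R=\mu(v_1-b)+\mu_2(v_1-v_2),
\end{equation}
and Lemma~\ref{lem:kernel} gives $\|R(s)\|_2\lesssim_M\ep+E(s)$.

\smallskip
\noindent\textbf{Choosing the test function:} Fix $0\le t_0\le t\le t_0+1$ and $\zeta\in C_c^1(\D)$ with $\|\nabla\zeta\|_2\le1$. The function $\varphi(y,s)=\zeta(Y_{t,s}(y))$ is $C^1$ and is constant along trajectories, so
\[
\partial_s\varphi+\frac b\rho\cdot\nabla\varphi=0,\qquad\varphi(\cdot,t)=\zeta .
\]
For bounded $s$ the supports $Y_{s,t}(\supp\zeta)$ of $\varphi(\cdot,s)$ stay in a compact subset of $\D$. Hence $\varphi$, cut off in time after $t$, is admissible in \eqref{eq:weakdisc}. The chain rule, \eqref{eq:flowbound} and the invariance of $\rho\diff y$ give
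\[
\|\nabla\varphi(\cdot,s)\|_2\lesssim\ep^{-A(t-s)}\|(\nabla\zeta)\circ Y_{t,s}\|_2\lesssim\ep^{-A(t-s)}\qquad(0\le s\le t).
\]

\smallskip
\noindent\textbf{Closing the estimate:} Subtract the identities \eqref{eq:weakdisc} for the two solutions. By \eqref{eq:split} and the equation for $\varphi$,
\[
\int_\D\mu(t)\zeta\diff y=\int_\D\mu(t_0)\varphi(\cdot,t_0)\diff y+\int_{t_0}^t\!\int_\D\frac R\rho\cdot\nabla\varphi\diff y\diff s .
\]
We bound the first term on the right by \eqref{eq:dual} and the second by the Cauchy--Schwarz inequality. Taking the supremum over $\zeta$ yields
\[
E(t)\lesssim_M\ep^{-A(t-t_0)}E(t_0)+\int_{t_0}^t\ep^{-A(t-s)}\big(\ep+E(s)\big)\diff s .
\]
So $h(t)=\ep^{A(t-t_0)}E(t)$ satisfies $h(t)\lesssim_ME(t_0)+\ep+\int_{t_0}^th(s)\diff s$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:final}
E(t)\lesssim_M\ep^{-A(t-t_0)}\big(E(t_0)+\ep\big)\qquad\text{for }t_0\le t\le t_0+1,
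\end{equation}
with a constant independent of $\ep$ and $t_0$.

If $E(t_0)=0$, then letting $\ep\to0$ shows that $E=0$ on $[t_0,t_0+\frac1{2A}]$. Two solutions with the same initial vorticity have $E(0)=0$, so by induction $E=0$ on $[0,\infty)$. Thus $u_1=u_2$, and the vorticities agree as well.
\end{proof}

The derivation of \eqref{eq:final} did not assume that the initial data agree. If $0<E(0)\le\frac12$, the choice $\ep=E(0)$ gives
\begin{equation}\label{eq:stability}
\|u_1(t)-u_2(t)\|_{L^2(\Omega)}\lesssim_M\|u_1(0)-u_2(0)\|_{L^2(\Omega)}^{1-At}\qquad\text{for }0\le t<1/A .
\end{equation}

\section{Appendix}\label{sec:appendix}

It remains to check the properties of the operators \eqref{eq:kernel} that were used above.

\begin{lemma}\label{lem:kernel}
Let $\mu\in L^\infty(\D)$ and $0<\ep\le\frac12$. The field $K_\ep\mu$ is smooth on $\Dbar$, divergence free and tangent to $\partial\D$. With absolute constants,
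\begin{align*}
\|K_\ep\mu\|_\infty+\|\nabla K_\ep\mu\|_\infty&\lesssim\log(1/\ep)\,\|\mu\|_\infty,\\
\|K\mu-K_\ep\mu\|_\infty&\lesssim\ep\,\|\mu\|_\infty .
\end{align*}
\end{lemma}

\begin{proof}
For $y,z\in\Dbar$ we have
\begin{equation}\label{eq:reflect}
|1-y\bar z|^2-|y-z|^2=(1-|y|^2)(1-|z|^2)\ge0 .
\end{equation}
In particular $G_\ep(y,z)=0$ for $|y|=1$. So $K_\ep\mu$ is $\nabla^\perp$ of a smooth function that vanishes on the circle, which proves the first assertion.

Write $G_\ep(y,z)=g_\ep(y-z)-g_\ep(1-y\bar z)$ with $g_\ep(x)=\frac1{4\pi}\log(|x|^2+\ep^2)$. From $\nabla g_\ep(x)=\frac{x}{2\pi(|x|^2+\ep^2)}$ we get
\[
|\nabla g_\ep|\lesssim\frac1{|x|},\qquad|\nabla^2g_\ep|\lesssim\frac1{|x|^2+\ep^2},\qquad|\nabla g_0-\nabla g_\ep|\lesssim\frac{\ep^2}{|x|(|x|^2+\ep^2)} .
\]
The three majorants decrease in $|x|$, and $y\mapsto1-y\bar z$ is affine with Lipschitz constant at most $1$. By \eqref{eq:reflect}, the quantities $|\nabla_yG_\ep|$, $|\nabla_y^2G_\ep|$ and $|\nabla_y(G_0-G_\ep)|$ therefore obey the same three bounds with $x=y-z$. In polar coordinates, the integrals of the majorants over $\{|x|\le2\}$ are seen to be $4\pi$, $\pi\log(1+4\ep^{-2})$ and at most $\pi^2\ep$, respectively. The estimates follow.
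\end{proof}

\end{document}
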